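\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\He}{\mathcal H}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Pleijel's theorem for the sub-Laplacian]
{Pleijel's nodal domain theorem for the sub-Laplacian and Laguerre calculus on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pleijel's nodal domain theorem for the sub-Laplacian on every closed equiregular sub-Riemannian manifold of dimension $d\geq2$, and on every open set of finite measure in a stratified group of dimension $d\geq2$. This settles a problem of Frank and Helffer. If $\nu_k$ is the number of nodal domains of a $k$-th eigenfunction, then $\limsup\nu_k/k$ is at most Pleijel's planar constant $4/j_0^2=0.691\ldots$, except possibly for Engel structures, where we obtain $0.81$. On groups of step two, an inequality for which the Abel sums of the Laguerre projection kernels are extremal leads to a logarithmic Sobolev inequality and to the bound $e\sqrt d\,(2/e)^d$, whose base is optimal. On the first Heisenberg group we obtain the bound $0.62$ without assuming Pansu's conjecture. In higher step we combine Riesz means of the spectral projections with a rearrangement inequality.
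\end{abstract}

\maketitle

\section{Introduction}
Let $\He_n$ be the Heisenberg group, that is, $\R^{2n}\times\R$ with the product
\[
(x,t)\cdot(y,s)=\Big(x+y,\ t+s+\frac12\sum_{j=1}^n(x_jy_{n+j}-x_{n+j}y_j)\Big).
\]
The spectral resolution of its sub-Laplacian is explicit (cf. \cite{S}), and so is the constant in Weyl's law. In contrast, the sharp Faber--Krahn inequality on $\He_n$ is not accessible by the usual symmetrization. For this reason, some classical facts about eigenfunctions are hard to carry over to $\He_n$. We study one of them.

A \emph{nodal domain} of a real eigenfunction $u$ is a connected component of $\{u\neq0\}$. List the eigenvalues as $\lambda_1\leq\lambda_2\leq\cdots$ with multiplicity, and let $\nu_k$ be the largest number of nodal domains of an eigenfunction with eigenvalue $\lambda_k$. For the Laplacian, Courant's theorem says that $\nu_k\leq k$. Pleijel \cite{P} proved that for a planar Dirichlet problem
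\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\frac4{j_0^2}=0.6916\ldots,
\]
where $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. One says that \emph{Pleijel's theorem holds} for an operator if this upper limit is less than $1$. B\'erard--Meyer \cite{BM} established it on compact Riemannian manifolds of dimension at least two.

Eswarathasan--Letrouit \cite{EL} proved bounds of Courant type for sub-Laplacians. Frank--Helffer \cite{FH} raised the problem of Pleijel's theorem in this setting, and reduced the case of equiregular manifolds to an inequality between two constants on the tangent groups. They verified the inequality on $\He_n\times\R^l$, with the exception of $\He_1$, $\He_2$, $\He_3$ and $\He_1\times\R$, and showed that these four cases would follow from Pansu's isoperimetric conjecture. Qiu \cite{Q} treated all but four H-type groups. These works leave open the basic case of three-dimensional contact manifolds, as well as general groups of step two and groups of higher step. We prove the inequality on all stratified groups of dimension at least two (Theorem \ref{thm:all}), and deduce Pleijel's theorem (Corollary \ref{cor:pleijel}).

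A \emph{stratified group} $G$ is a connected, simply connected nilpotent Lie group whose Lie algebra is graded as $\mathfrak g_1\oplus\mathfrak g_2\oplus\cdots$ and generated by $\mathfrak g_1$. Put $d:=\dim G$ and $Q:=\sum_jj\dim\mathfrak g_j$. We always equip $G$ with a Haar measure and a basis $Y_1,\ldots,Y_p$ of $\mathfrak g_1$, viewed as left invariant vector fields, and set
\[
\Delta_b:=-\sum_{k=1}^pY_k^2,\qquad \E(u):=\sum_{k=1}^p\|Y_ku\|_2^2 .
\]
The heat kernel $h_s$ of $\Delta_b$ satisfies
\begin{equation}\label{eq:W}
h_s(0)=\W(G)\,\Gamma(Q/2+1)\,s^{-Q/2},
\end{equation}
which defines the \emph{Weyl constant} $\W(G)$. For an open set $\Omega\subset G$, the Dirichlet sub-Laplacian is given by the closure of the form $\E$ on $C_c^\infty(\Omega)$. Let $\lambda_1(\Omega)$ be the bottom of its spectrum. The \emph{Pleijel constant} of $G$ is
\begin{equation}\label{eq:gamma}
\gamma(G):=\sup_{0<|\Omega|<\infty}\frac1{\W(G)\,\lambda_1(\Omega)^{Q/2}\,|\Omega|}.
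\end{equation}
It does not depend on the normalization of the Haar measure. The inequality needed in \cite{FH} is $\gamma(G)<1$.

In step two we use the setting of the work of Kang--Chang--Wang \cite{KCW} on the spectral projection operators $\mathbb P_m$ of a non-degenerate group of step two. After the Fourier transformation in the second layer, such a group is described by a skew-symmetric matrix $B^\tau$. They observed that the kernel of $\mathbb P_m$ depends only on the modulus $\B^\tau$ of this matrix, and that the Abel sum $\sum_mR^m\mathbb P_m$ has a Gaussian kernel for each $\tau$. Thus the eigenvectors of $B^\tau$, which behave badly in $\tau$, are not needed. These Gaussians are also extremals of a lower bound for the energy, and we let the parameter in that bound be a function of the matrix $\B^\tau$. This gives the following theorem, in which no non-degeneracy is assumed.

\begin{thm}\label{thm:two}
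Let $\mathcal N$ be a stratified group of step two and dimension $d$. For $s>0$ and $u\in C_c^\infty(\mathcal N)$ with $\|u\|_2=1$,
\begin{equation}\label{eq:LS}
\int_{\mathcal N}|u|^2\log|u|^2\leq s\,\E(u)+\log h_s(0)+d\log\frac2e .
\end{equation}
Consequently $\gamma(\mathcal N)\leq e\sqrt d\,(2/e)^d$. The base $2/e$ is optimal, since
\[
\lim_{n\to\infty}\gamma(\He_n)^{1/(2n+1)}=2/e .
\]
\end{thm}

On $\R^d$, \eqref{eq:LS} is the sharp logarithmic Sobolev inequality. In dimension three, passing through the entropy loses too much. There we use instead the fact that the horizontal gradient of $u$ vanishes outside the support of $u$.

\begin{thm}\label{thm:H1}
We have
\[
\gamma(\He_1\times\R)\leq\gamma(\He_1)\leq\frac{50\log3}{9\pi^2}=0.6184\ldots.
\]
\end{thm}

Laguerre calculus is not available in higher step. But a weighted sum of spectral projections is still a convolution operator, and the $L^2$ norm of its kernel is determined by $\W(G)$. With a Riesz mean we get a bound which involves only the two dimensions of $G$.

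\begin{thm}\label{thm:any}
For every stratified group $G$ of dimension $d\geq3$ we have $\gamma(G)\leq c_d/\kappa(Q)$, where
\[
c_d:=\frac{\sqrt2}4\Big(\frac{16}{27}\Big)^{\frac{d-3}2},\qquad
\kappa(Q):=\frac{2(Q+2)}{Q+4}\Big(1+\frac4Q\Big)^{-\frac Q2}.
\]
The function $\kappa$ decreases to $2e^{-2}$. In particular, $\gamma(G)\leq3\cdot(0.77)^d$.
\end{thm}

This bound is already less than $1$ for all these groups. For $\He_1$ it equals $2\sqrt2/3$. Theorem \ref{thm:H1} is needed to reach the planar constant in the next statement. Recall that the \emph{Engel group} is the stratified group whose layers have dimensions $2,1,1$.

\begin{thm}\label{thm:all}
Let $G$ be a stratified group of dimension $d\geq2$. If $G$ is not the Engel group, then $\gamma(G)\leq4/j_0^2$, with equality only for $G=\R^2$. If $G$ is the Engel group, then $\gamma(G)<0.81$.
\end{thm}

Now let $\mathcal M$ be a closed connected manifold with a smooth positive measure $\mu$, and let $X_1,\ldots,X_l$ be smooth vector fields satisfying H\"ormander's condition. They are called \emph{equiregular} if, for each $j$, the brackets of length at most $j$ span a space of constant dimension. These dimensions form the \emph{growth vector}. The sub-Laplacian is $\sum_iX_i^*X_i$ on $L^2(\mathcal M,\mu)$.

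\begin{cor}\label{cor:pleijel}
Consider an equiregular sub-Laplacian on a closed connected manifold, or the Dirichlet sub-Laplacian on a nonempty open set of finite measure in a stratified group. If the dimension is at least two, then
\[
\limsup_{k\to\infty}\frac{\nu_k}k<0.81 .
\]
If moreover the growth vector is not $(2,3,4)$, the upper limit is at most $4/j_0^2$.
\end{cor}

We do not know whether the exception for Engel structures can be removed, and we do not determine $\gamma(G)$ for any non-abelian group. Without equiregularity there is no universal constant less than $1$ (Remark \ref{rem:grushin}).

Several steps have predecessors. For a constant magnetic field in the plane, the argument of Lemma \ref{lem:twisted} and the resulting logarithmic Sobolev inequality go back to Loss--Thaller \cite{LT} and Dolbeault--Esteban--Laptev--Loss \cite{DELL}. Lemma \ref{lem:hardy} is a relative of the theorem of Stein--Weiss \cite{SW} that the distribution of the Hilbert transform of $\mathbf 1_E$ depends only on $|E|$. The comparison with $\R^d$ one variable at a time, used in Lemma \ref{lem:riesz}, is a known device: see Klein--Russo \cite{KR} for Young's inequality and Leonardi--Masnou \cite{LM} for the Brunn--Minkowski inequality. The one-dimensional version of the extremal problem in Lemma \ref{lem:ball} was studied by Garsia--Rodemich--Rumsey \cite{GRR}. The use of Riesz means is in the spirit of the Berezin--Li--Yau inequality \cite{LY}.

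Section \ref{sec:pre} collects the facts which we quote. In Section \ref{sec:two} we find the inequality for which the Abel sums are extremal and prove Theorem \ref{thm:two}. Section \ref{sec:H1} treats $\He_1$ and $\He_1\times\R$, and Section \ref{sec:any} treats groups of arbitrary step. In Section \ref{sec:nodal} we put the estimates together and count nodal domains.

\section{Preliminary}\label{sec:pre}
\subsection{Laguerre calculus on nilpotent Lie groups of step two}
Write a stratified group of step two as $\mathcal N=\R^p\times\R^r$, with
\[
(x,t)\cdot(y,s)=\big(x+y,\ t+s+\tfrac12B(x,y)\big),\qquad
Y_k=\partial_{y_k}+\frac12\sum_{\beta,l}B^\beta_{lk}y_l\partial_{t_\beta},
\]
where $B=(B^1,\ldots,B^r)$ is skew-symmetric. For $\tau\in\R^r$ let
\[
B^\tau:=\sum_\beta\tau_\beta B^\beta,\qquad \B^\tau:=[(B^\tau)^tB^\tau]^{1/2}.
\]
The polar decomposition is $B^\tau=J^\tau\B^\tau$, where $J^\tau$ is a skew-symmetric partial isometry commuting with $\B^\tau$. Under the partial Fourier transformation $\widetilde u(y,\tau):=\int e^{-i\tau\cdot t}u(y,t)\,dt$, the field $Y_k$ becomes
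\begin{equation}\label{eq:comm}
\widetilde Y_k=\partial_{y_k}-\frac i2(B^\tau y)_k,\qquad\text{and}\qquad[\widetilde Y_k,\widetilde Y_l]=iB^\tau_{kl}.
\end{equation}
If $\E_\tau(\psi):=\sum_k\|\widetilde Y_k\psi\|^2_{L^2(\R^p)}$, then $\E(u)=(2\pi)^{-r}\int\E_\tau(\widetilde u(\cdot,\tau))\,d\tau$.

Suppose for the moment that $p=2n$ and that $B^\tau$ is invertible, with eigenvalues $\pm i\mu_j$, $\mu_j>0$. Then $-\sum\widetilde Y_k^2$ has the eigenvalues $\sum_j(2k_j+1)\mu_j$, $k_j\in\mathbb Z_{\geq0}$. The operator $\mathbb P_m$ collects the terms with $k_1+\cdots+k_n=m$. By \cite{CMW,KCW}, in our normalization it acts as the twisted convolution with
\[
Q_m(y,\tau)=\frac{(\det\B^\tau)^{1/2}}{(2\pi)^n}\,e^{-\frac14\langle\B^\tau y,y\rangle}L_m^{(n-1)}\big(\tfrac12\langle\B^\tau y,y\rangle\big).
\]
For $0\leq R<1$, the generating function of the Laguerre polynomials gives
\begin{equation}\label{eq:abel}
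\sum_{m=0}^\infty R^mQ_m(y,\tau)=\frac{(\det\B^\tau)^{1/2}}{(2\pi(1-R))^n}\exp\Big(-\frac{\langle\B^\tau y,y\rangle}{4M}\Big),\qquad M:=\frac{1-R}{1+R}.
\end{equation}

The heat kernel is obtained by the same summation, with $R=e^{-2s\mu_j}$ in the $j$-th plane. At the origin the result, valid on every group of step two (cf. \cite[Corollary (5.5)]{Cy}), is
\begin{equation}\label{eq:heat}
h_s(0)=\frac1{(2\pi)^r}\int_{\R^r}q_s(\tau)\,d\tau,\qquad
q_s(\tau):=\frac1{(4\pi s)^{p/2}}\det\Big(\frac{s\B^\tau}{\sinh s\B^\tau}\Big)^{1/2}.
\end{equation}
On $\He_n$ we have $\B^\tau=|\tau|I$. Since $\int_\R\frac{\tau}{\sinh\tau}\,d\tau=\pi^2/2$ and $\frac\tau{\sinh\tau}\leq1$, it follows that
\begin{equation}\label{eq:WH}
\W(\He_1)=\frac1{32},\qquad \W(\He_1\times\R)=\frac8{15\pi}\W(\He_1),\qquad \W(\He_n)\leq\frac{(4\pi)^{-n}}{(n+1)!}.
\end{equation}

\subsection{The Weyl constant and the Pleijel constant}
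Let $G$ be a stratified group and $F$ a bounded Borel function on $[0,\infty)$ with compact support. Then $F(\Delta_b)u=u*K_F$, and
\begin{equation}\label{eq:planch}
\|K_F\|_2^2=\W(G)\int_0^\infty|F(\lambda)|^2\,d(\lambda^{Q/2}).
\end{equation}
See \cite[Proposition 3]{Ch}. The constant is identified by letting $F$ approach $e^{-\lambda/2}$, since $\|h_{1/2}\|_2^2=h_1(0)$.

We call $u$ \emph{admissible} for $\Omega$ if $u\in C_c^\infty(\Omega)$, $u\geq0$ and $\|u\|_2=1$. Replacing a test function $u$ by $(|u|^2+\varepsilon^2)^{1/2}-\varepsilon$ does not increase $\E$. Hence $\lambda_1(\Omega)$ is the infimum of $\E(u)$ over admissible $u$.

For an equiregular sub-Laplacian on $\mathcal M$, the nilpotent approximation at $x$ is a stratified group $G_x$ with the same growth vector. It carries a sub-Laplacian and a Haar measure induced by the $X_i$ and by $\mu$. We use the main theorem of the first part of \cite{FH}.

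\begin{pro}[\cite{FH}]\label{pro:FH}
For an equiregular sub-Laplacian on a closed connected manifold $\mathcal M$,
\[
\limsup_{k\to\infty}\frac{\nu_k}k\leq\int_{\mathcal M}(c_x^{\rm FK})^{-Q/2}d\mu(x)\Big/\int_{\mathcal M}\W(G_x)\,d\mu(x),
\]
where $c_x^{\rm FK}$ is the infimum of $\lambda_1(\Omega)|\Omega|^{2/Q}$ over open sets $\Omega\subset G_x$ of finite positive measure.
\end{pro}

Since $(c_x^{\rm FK})^{-Q/2}=\gamma(G_x)\W(G_x)$, the right side is at most $\sup_x\gamma(G_x)$.

\subsection{Sharp inequalities on the Euclidean space}
For a probability density $f$ write $\Ent f:=\int f\log f$. We need five classical inequalities.

(a) If $v\in H^1(\R^p)$ is real, $\|v\|_2=1$ and $A$ is a positive definite matrix, then
\begin{equation}\label{eq:gross}
\Ent v^2\leq\int\langle A\nabla v,\nabla v\rangle-\frac12\log\det(\pi e^2A).
\end{equation}
This is \cite[Theorem 8.14]{LL} after a linear change of variables.

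(b) If $w\in\mathcal S(\R^r)$, $\|w\|_2=1$ and $\widehat w(\tau)=\int e^{-i\tau\cdot t}w\,dt$, then by \cite{B}
\begin{equation}\label{eq:hirsch}
\Ent|w|^2+\Ent\big((2\pi)^{-r}|\widehat w|^2\big)\leq-r\log(\pi e).
\end{equation}

(c) The sharp Young inequality \cite{B} on $\R^l$ gives
\begin{equation}\label{eq:young}
\|g*g\|_2^2\leq(16/27)^{l/2}\|g\|_{4/3}^4 .
\end{equation}

(d) For nonnegative $f,k,g$ on $\R^l$ whose level sets have finite measure, Riesz's inequality \cite[Theorem 3.7]{LL} says that $\iint f(x)k(y)g(x+y)\,dx\,dy$ does not decrease when the three functions are replaced by their symmetric decreasing rearrangements $f^*,k^*,g^*$.

(e) The planar isoperimetric inequality says that
\begin{equation}\label{eq:iso}
\|\nabla w\|_1^2\geq4\pi\|w\|_2^2\qquad\text{for real } w\in C_c^\infty(\R^2).
\end{equation}

\section{The logarithmic Sobolev inequality on groups of step two}\label{sec:two}
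\subsection{An inequality for which the Abel sums are extremal}
In this subsection $\tau$ is fixed.

\begin{lem}\label{lem:twisted}
Let $\mathbf M=M(\B^\tau)$, where $M$ is a real function. For $\psi\in\mathcal S(\R^p)$,
\begin{equation}\label{eq:twisted}
\E_\tau(\psi)\geq\int\big\langle(I-\mathbf M^2)\nabla|\psi|,\nabla|\psi|\big\rangle+\frac12\tr(\mathbf M\B^\tau)\,\|\psi\|_2^2 .
\end{equation}
If $B^\tau$ is invertible and $M$ is the constant in \eqref{eq:abel}, equality holds for $\psi=\sum_mR^mQ_m(\cdot,\tau)$.
\end{lem}

\begin{proof}
The matrix $S:=J^\tau\mathbf M$ is skew-symmetric, $|Sa|\leq|\mathbf Ma|$ for all $a\in\R^p$, and $S^tB^\tau=\mathbf M\B^\tau$. Integration by parts and \eqref{eq:comm} give
\begin{equation}\label{eq:parts}
\sum_{k,l}S_{kl}\int\widetilde Y_l\psi\,\overline{\widetilde Y_k\psi}
=-\frac12\sum_{k,l}S_{kl}\int[\widetilde Y_k,\widetilde Y_l]\psi\,\overline\psi
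=-\frac i2\tr(\mathbf M\B^\tau)\|\psi\|_2^2 .
\end{equation}
Where $\psi\neq0$, write $\widetilde Y_k\psi=\frac\psi{|\psi|}(a_k+ib_k)$ with real vectors $a,b$. Then $a=\nabla|\psi|$. On $\{\psi=0\}$ both $\widetilde Y_k\psi$ and $\nabla|\psi|$ vanish almost everywhere, and we put $a=b=0$ there. The left side of \eqref{eq:parts} equals $-2i\int\langle b,Sa\rangle$. Hence
\[
\frac12\tr(\mathbf M\B^\tau)\|\psi\|_2^2=2\int\langle b,Sa\rangle\leq\int|b|^2+\int|\mathbf Ma|^2 .
\]
As $\E_\tau(\psi)=\int(|a|^2+|b|^2)$, this is \eqref{eq:twisted}. For the Gaussian \eqref{eq:abel} we have $a=-\frac1{2M}\psi\,\B^\tau y$ and $b=-\frac12\psi\,B^\tau y=Sa$, so equality holds.
\end{proof}

We now choose the parameter $M$ separately on each eigenspace of $\B^\tau$.

\begin{pro}\label{pro:fibre}
For $s>0$ and $\psi\in\mathcal S(\R^p)$ with $\|\psi\|_2=1$,
\[
\Ent|\psi|^2\leq s\,\E_\tau(\psi)+\log q_s(\tau)+p\log\frac2e .
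\]
\end{pro}

\begin{proof}
For $x\geq0$ put
\[
M(x):=\frac x{1+\sqrt{1+x^2}}\in[0,1),\qquad \Psi(x):=xM(x)+\log(1-M(x)^2).
\]
Since $x=2M/(1-M^2)$, we have $\Psi'=M$. For $x>0$,
\[
M(x)=\sqrt{1+\frac1{x^2}}-\frac1x\geq\sqrt{1+\frac1{\sinh^2x}}-\frac1x=\frac d{dx}\log\frac{\sinh x}x .
\]
As $\Psi(0)=0$, we get $\Psi(x)\geq\log\frac{\sinh x}x$.

Take $\mathbf M=M(s\B^\tau)$. Apply \eqref{eq:gross} to $v=|\psi|$ with $A=s(I-\mathbf M^2)$, and then Lemma \ref{lem:twisted}. We obtain
\begin{align*}
\Ent|\psi|^2&\leq s\,\E_\tau(\psi)-\frac12\tr\Psi(s\B^\tau)-\frac p2\log(\pi e^2s)\\
&\leq s\,\E_\tau(\psi)+\frac12\log\det\frac{s\B^\tau}{\sinh s\B^\tau}-\frac p2\log(4\pi s)+p\log\frac2e .
\end{align*}
By \eqref{eq:heat} this is the assertion.
\end{proof}

\subsection{Integration over the second layer}
\begin{proof}[Proof of Theorem \ref{thm:two}]
Consider the probability density $\rho(y,\tau):=(2\pi)^{-r}|\widetilde u(y,\tau)|^2$ and its marginals
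\[
\alpha(y):=\int\rho\,d\tau=\int|u(y,t)|^2dt,\qquad\beta(\tau):=\int\rho\,dy .
\]
They are Schwartz functions, and $\log q_s(\tau)=O(1+|\tau|)$. So all the integrals below converge.

Apply Proposition \ref{pro:fibre} to the normalization of $\widetilde u(\cdot,\tau)$ and integrate against $\beta(\tau)\,d\tau$. This gives
\[
\Ent\rho-\Ent\beta\leq s\,\E(u)+\int\beta\log q_s+p\log\frac2e .
\]
By Jensen's inequality, $\int\beta\log(q_s/\beta)\leq\log\int q_s$. Therefore, by \eqref{eq:heat},
\begin{equation}\label{eq:e1}
\Ent\rho-2\Ent\beta\leq s\,\E(u)+\log h_s(0)+r\log(2\pi)+p\log\frac2e .
\end{equation}
Next apply \eqref{eq:hirsch} to the normalization of $u(y,\cdot)$ and integrate against $\alpha(y)\,dy$. Using also $\Ent\alpha+\Ent\beta\leq\Ent\rho$, which is again Jensen's inequality, we get
\begin{equation}\label{eq:e2}
\Ent|u|^2+r\log(\pi e)\leq2\Ent\alpha-\Ent\rho\leq\Ent\rho-2\Ent\beta .
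\end{equation}
Since $p+r=d$, \eqref{eq:LS} follows from \eqref{eq:e1} and \eqref{eq:e2}.

Let $u$ be admissible for $\Omega$, and put $\lambda=\E(u)$ and $\sigma=Q/2$. Jensen's inequality gives $\Ent u^2\geq-\log|\Omega|$. With $s=\sigma/\lambda$, \eqref{eq:LS} and \eqref{eq:W} yield
\[
1\leq\W(\mathcal N)\lambda^{\sigma}|\Omega|\cdot\Gamma(\sigma+1)\Big(\frac e\sigma\Big)^\sigma\Big(\frac2e\Big)^d .
\]
By Stirling's bound, $\Gamma(\sigma+1)(e/\sigma)^\sigma\leq e\sqrt\sigma$ for $\sigma\geq1$. As $\sigma\leq d$, the bound for $\gamma(\mathcal N)$ follows.

Finally, let $\Omega=\{|y|<1,\ 0<t<1\}\subset\He_n$ and $u=v(y)\sin\pi t$, where $v$ is the first Dirichlet eigenfunction of the unit ball of $\R^{2n}$. Since $v$ is radial, $\sum|Y_ku|^2=|\nabla_yu|^2+\frac14|y|^2|\partial_tu|^2$. So $\lambda_1(\Omega)\leq j_{n-1}^2+\pi^2/4$, while $|\Omega|=\pi^n/n!$. By \eqref{eq:WH} and $j_{n-1}\sim n$,
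\[
\frac1{\gamma(\He_n)}\leq\frac{(j_{n-1}^2+\pi^2/4)^{n+1}}{4^n\,n!\,(n+1)!}=\Big(\frac e2\Big)^{2n+o(n)} .
\]
Together with the upper bound, this gives the limit.
\end{proof}

\section{The Pleijel constant of the first Heisenberg group}\label{sec:H1}
\subsection{Two inequalities on the line}
Let $\Pi_+$ and $\Pi_-$ be the projections of $L^2(\R)$ onto the positive and the negative frequencies. In the next proof, $H^1$ and $H^2$ denote the Hardy spaces of the upper half-plane.

\begin{lem}\label{lem:hardy}
Let $0<R<1$ and $M=\frac{1-R}{1+R}$. If a complex function $z\in L^2(\R)$ vanishes outside a set $E$ with $0<|E|<\infty$, then
\[
(1-M)\|\Pi_+z\|_2^2+(1+M)\|\Pi_-z\|_2^2\geq\frac{2M}{\log(1/R)}\,\frac1{|E|}\Big|\int_\R z\,dt\Big|^2 .
\]
\end{lem}

\begin{proof}
Let $g:=\Pi_+\mathbf 1_E\in H^2$. Its real part is half the Poisson integral of $\mathbf 1_E$. So $0\leq\re g\leq\frac12$ in the half-plane, and $g+\overline g=\mathbf 1_E$ on $\R$. For real $a$ put $F_a:=e^{ag}-1$. Since $\re g$ is bounded, we have $|F_a|\leq C_a|g|$ and $|F_a-ag|\leq C_a|g|^2$. Hence $F_a\in H^2$, and $F_a-ag$ belongs to $H^1$ and has integral zero. On $\R$,
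\[
|F_a|^2=|e^{ag}|^2-1-2\re F_a=(e^a-1-a)\mathbf 1_E-2\re(F_a-ag).
\]
Therefore
\begin{equation}\label{eq:Fa}
\|F_a\|_2^2=(e^a-1-a)|E| .
\end{equation}

Now take $a=\log(1/R)$, so that $(1+M)e^{-a}=1-M$, and define
\[
f:=\frac{1-M}{2M}F_a-\frac{1+M}{2M}\overline{F_{-a}} .
\]
The first term is $\Pi_+f$ and the second is $\Pi_-f$. On $E$ we have $\overline{F_{-a}}=e^{-a}e^{ag}-1$, and so $f=1$ on $E$. By \eqref{eq:Fa},
\begin{align*}
\frac{\|\Pi_+f\|_2^2}{1-M}+\frac{\|\Pi_-f\|_2^2}{1+M}
&=\frac{|E|}{4M^2}\big[(1-M)(e^a-1-a)+(1+M)(e^{-a}-1+a)\big]\\
&=\frac{a|E|}{2M}.
\end{align*}
Since $\int z=\langle z,f\rangle=\langle\Pi_+z,\Pi_+f\rangle+\langle\Pi_-z,\Pi_-f\rangle$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:fejer}
For $\lambda,M>0$ and $0\leq\phi\in C_c^\infty(\R)$,
\[
\frac1{2\pi}\int_\R(\lambda-M|\tau|)\,|\widehat\phi(\tau)|^2d\tau\leq\frac{4\lambda^2}{9\pi M}\Big(\int_\R\phi\,dt\Big)^2 .
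\]
\end{lem}

\begin{proof}
Let $b=4\lambda/(3M)$. The integrand is nonpositive for $|\tau|>b$. So the left side is at most $\iint k(t-t')\phi(t)\phi(t')\,dt\,dt'$, where, with $x=bt$,
\[
k(t)=\frac1\pi\int_0^b(\lambda-M\tau)\cos(t\tau)\,d\tau=\frac{4\lambda^2}{9\pi M}\cdot\frac{4(1-\cos x)-x\sin x}{x^2}.
\]
The Cauchy--Schwarz inequality $\big(\int_0^{x/2}\cos\theta\,d\theta\big)^2\leq\frac x2\int_0^{x/2}\cos^2\theta\,d\theta$ reads $4(1-\cos x)\leq x^2+x\sin x$. Thus $k\leq4\lambda^2/(9\pi M)$, and the claim follows because $\phi\geq0$.
\end{proof}

\subsection{The Faber--Krahn inequality on $\He_1$ and $\He_1\times\R$}
On $\He_1$ put $D:=-i\partial_t$ and $Z:=Y_1+iY_2$, and let $\Pi_\pm$ act in the variable $t$. Since $[Y_1,Y_2]=\partial_t$, we have $Z^*Z=\Delta_b+D$. In terms of the spectral projections,
\[
Z^*Z\,\Pi_\pm=(\Delta_b\pm|D|)\Pi_\pm=\sum_{m=0}^\infty(2m+1\pm1)\,|D|\,\mathbb P_m\Pi_\pm .
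\]
If $u\in C_c^\infty(\He_1)$ is real, then $\Pi_-u=\overline{\Pi_+u}$. So each of $\Pi_\pm u$ carries half of $\E(u)$ and half of $\langle|D|u,u\rangle$. Hence $2\|\Pi_\pm Zu\|_2^2=\E(u)\pm\langle|D|u,u\rangle$, and
\begin{equation}\label{eq:ladder}
\E(u)-M\langle|D|u,u\rangle=(1-M)\|\Pi_+Zu\|_2^2+(1+M)\|\Pi_-Zu\|_2^2 .
\end{equation}
Note that $\frac12\tr(M\B^\tau)=M|\tau|$. So the left side is the quantity which Lemma \ref{lem:twisted} estimates for each fixed $\tau$. We now estimate it for each fixed $y$.

\begin{proof}[Proof of Theorem \ref{thm:H1}]
Let $u$ be admissible for $\Omega\subset\He_1$, $|\Omega|<\infty$. Put
\[
\lambda:=\E(u),\qquad w(y):=\int_\R u(y,t)\,dt,\qquad \ell(y):=|\{t:(y,t)\in\Omega\}| .
\]
The function $Zu(y,\cdot)$ vanishes outside a set of measure $\ell(y)$. Its integral is $(\partial_{y_1}+i\partial_{y_2})w(y)$, whose modulus is $|\nabla w(y)|$. We apply \eqref{eq:ladder}, Lemma \ref{lem:hardy}, the Cauchy--Schwarz inequality with $\int\ell=|\Omega|$, and \eqref{eq:iso}, in this order:
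\[
\frac{\log(1/R)}{2M}\big(\lambda-M\langle|D|u,u\rangle\big)\geq\int_{\{\ell>0\}}\frac{|\nabla w|^2}{\ell}\,dy\geq\frac{\|\nabla w\|_1^2}{|\Omega|}\geq\frac{4\pi\|w\|_2^2}{|\Omega|}.
\]
On the other hand, $\|u\|_2=1$, so Lemma \ref{lem:fejer} gives
\[
\lambda-M\langle|D|u,u\rangle=\frac1{2\pi}\iint(\lambda-M|\tau|)\,|\widetilde u(y,\tau)|^2d\tau\,dy\leq\frac{4\lambda^2}{9\pi M}\|w\|_2^2 .
\]
Since $w\neq0$, we conclude that $\lambda^2|\Omega|\geq18\pi^2M^2/\log(1/R)$. Choose $R=1/9$, so that $M=4/5$. Then
\[
C_0:=\inf_{\Omega\subset\He_1}\lambda_1(\Omega)^2|\Omega|\geq\frac{144\pi^2}{25\log3}.
\]
By \eqref{eq:WH}, $\gamma(\He_1)=32/C_0\leq50\log3/(9\pi^2)$.

Now let $u$ be admissible for $\Omega\subset\He_1\times\R$. For $x\in\R$ put $v(x):=\|u(\cdot,x)\|_{L^2(\He_1)}$, and let $\ell(x)$ be the measure of the slice of $\Omega$ at $x$. Then
\[
\E(u)\geq I_1+I_2,\qquad I_1:=\int v'^2dx,\qquad I_2:=C_0^{1/2}\int_{\{v>0\}}\ell^{-1/2}v^2dx .
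\]
We use Jensen's inequality twice, and then \eqref{eq:gross} with $A=1/(2I_1)$:
\[
I_2^2\geq C_0\exp\Big(-\int v^2\log\ell\Big)\geq\frac{C_0}{|\Omega|}e^{-\Ent v^2}\geq\frac{C_0}{|\Omega|}\Big(\frac{\pi e}{2I_1}\Big)^{1/2}.
\]
Since $I_1^{1/2}I_2^2\leq16\cdot5^{-5/2}(I_1+I_2)^{5/2}$, it follows from \eqref{eq:WH} that
\[
\frac1{\gamma(\He_1\times\R)}\geq\frac8{15\pi}\cdot\frac{5^{5/2}}{16}\Big(\frac{\pi e}2\Big)^{1/2}\frac1{\gamma(\He_1)}>\frac{1.2}{\gamma(\He_1)}.\qedhere
\]
\end{proof}

\section{Riesz means of the spectral projections in arbitrary step}\label{sec:any}
\subsection{Comparison with the Euclidean convolution}
In exponential coordinates ordered by layers, a stratified group $G$ is $\R^d$ with a product of the form
\[
(xy)_j=x_j+y_j+P_j(x_1,\ldots,x_{j-1},y_1,\ldots,y_{j-1}).
\]
We take the Lebesgue measure as Haar measure.

\begin{lem}\label{lem:riesz}
For nonnegative $f,k,g\in L^2(G)$,
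\[
\iint f(x)k(y)g(xy)\,dx\,dy\leq\iint f^*(x)k^*(y)g^*(x+y)\,dx\,dy .
\]
\end{lem}

\begin{proof}
For $0\leq j\leq d$, let $m_j(x,y)$ be the point whose $i$-th coordinate is $(xy)_i$ for $i\leq j$ and $x_i+y_i$ for $i>j$. Put
\[
I_j(f,k,g):=\iint f(x)k(y)g(m_j(x,y))\,dx\,dy .
\]
Let $j\geq1$, and let $S_j$ denote the symmetric decreasing rearrangement in the $j$-th variable. The variables $x_j,y_j$ enter $m_j$ only through its $j$-th coordinate $x_j+y_j+P_j$, and $P_j$ does not depend on them. Fix all the other variables and apply Riesz's inequality on the line. A function and its translate by $P_j$ have the same rearrangement, so
\[
I_j(f,k,g)\leq I_{j-1}(S_jf,S_jk,S_jg).
\]
Use this for $j=d,\ldots,1$, and then apply Riesz's inequality on $\R^d$ to $I_0$. Each $S_j$ preserves distribution functions, so we arrive at $f^*,k^*,g^*$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $d\geq3$, and let $f\in L^2(\R^d)$ be nonnegative, radial and supported in a centered ball of volume $V$. Then the Euclidean convolution satisfies
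\[
\|f*f\|_2^2\leq c_d\,V\|f\|_2^4 .
\]
\end{lem}

\begin{proof}
First let $d=3$. By scaling we may assume that the ball has radius $1$. Regard $f$ as a function of the radius and put $U(a):=af(a)$, so that $\|f\|_2^2=4\pi\|U\|^2_{L^2(0,1)}$. Define $T:L^2((0,1)^2)\to L^2(0,2)$ by
\[
T\Phi(\rho):=\iint_{|a-b|<\rho<a+b}\Phi(a,b)\,da\,db .
\]
In bipolar coordinates, $f*f(x)=2\pi|x|^{-1}T(U\otimes U)(|x|)$. Hence
\begin{equation}\label{eq:TT}
\|f*f\|_2^2=16\pi^3\|T(U\otimes U)\|_2^2\leq\pi\|TT^*\|\,\|f\|_2^4=\frac34\|TT^*\|\,V\|f\|_2^4 .
\end{equation}
The kernel of $TT^*$ is symmetric. For $\rho\leq s$ it is the area of the set of $(a,b)\in(0,1)^2$ with $|a-b|<\rho$ and $a+b>s$, which equals
\[
\int_0^\rho(2-s-\delta)_+\,d\delta=
\begin{cases}\rho\,(2-s-\rho/2),&\rho+s\leq2,\\ (2-s)^2/2,&\rho+s\geq2.\end{cases}
\]
So half the square of the Hilbert--Schmidt norm of $TT^*$ is
\[
\int_0^1\frac{\rho^2}3\Big[\Big(2-\frac{3\rho}2\Big)^3-\frac{\rho^3}8\Big]d\rho+\int_1^2\frac{(2-s)^4}4(2s-2)\,ds=\frac{17}{180}+\frac1{60}=\frac19 .
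\]
Thus $\|TT^*\|\leq\sqrt2/3$, and \eqref{eq:TT} gives the constant $c_3=\sqrt2/4$.

Now let $d>3$. For $x\in\R^{d-3}$, the slice $f_x:=f(x,\cdot)$ is radial on $\R^3$ and is supported in a ball of volume $\ell(x)$, where $\int\ell=V$. Put $g(x):=\ell(x)^{1/4}\|f_x\|_2$. By Plancherel's theorem, the Cauchy--Schwarz inequality and the case $d=3$,
\[
\|f_x*f_{x'}\|_2\leq\|f_x*f_x\|_2^{1/2}\|f_{x'}*f_{x'}\|_2^{1/2}\leq c_3^{1/2}g(x)g(x').
\]
Minkowski's inequality and \eqref{eq:young} then give
\[
\|f*f\|_2^2\leq c_3\|g*g\|_2^2\leq c_d\|g\|_{4/3}^4 .
\]
Finally, $\|g\|_{4/3}^4\leq V\|f\|_2^4$ by H\"older's inequality.
\end{proof}

\subsection{The kernel of the Riesz mean}
\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $u$ be admissible for $\Omega$. Put $\lambda=\E(u)$ and $\Lambda=(1+4/Q)\lambda$, and let $K$ be the convolution kernel of the Riesz mean
\[
(\Lambda-\Delta_b)_+=\int_0^\Lambda\mathbf 1_{[0,s]}(\Delta_b)\,ds .
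\]
By \eqref{eq:planch},
\begin{equation}\label{eq:K}
\|K\|_2^2=\frac{8\,\W(G)\,\Lambda^{Q/2+2}}{(Q+2)(Q+4)}.
\end{equation}
By the spectral theorem and Lemma \ref{lem:riesz},
\begin{align*}
\frac{4\Lambda}{Q+4}=\Lambda-\lambda&\leq\langle u*K,u\rangle\leq\iint u(x)|K(y)|u(xy)\,dx\,dy\\
&\leq\int_{\R^d}|K|^*\,(u^**u^*)\leq\|K\|_2\,\|u^**u^*\|_2 ,
\end{align*}
where $u^**u^*$ is the Euclidean convolution. The function $u^*$ has norm $1$ and is supported in a ball of volume $|\Omega|$. So Lemma \ref{lem:ball} and \eqref{eq:K} give
\[
\frac{2(Q+2)}{Q+4}\leq c_d\,\W(G)\,\Lambda^{Q/2}|\Omega| ,
\]
that is, $\W(G)\lambda^{Q/2}|\Omega|\geq\kappa(Q)/c_d$. This proves the first assertion.

Clearly $\kappa(Q)\to2e^{-2}$ as $Q\to\infty$, and
\[
\frac d{dQ}\log\kappa(Q)=\frac1{Q+2}+\frac1{Q+4}-\frac12\int_Q^{Q+4}\frac{ds}s<0 .
\]
Hence $\gamma(G)\leq e^2c_d/2<2.9\cdot(16/27)^{d/2}$, and $(16/27)^{1/2}<0.77$.
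\end{proof}

\section{The number of nodal domains}\label{sec:nodal}
\begin{proof}[Proof of Theorem \ref{thm:all}]
If $d\geq6$, Theorem \ref{thm:any} gives $\gamma(G)\leq e^2c_6/2<0.6$.

Let $d=5$. The first layer has dimension at least $2$, so $Q\leq2+2+3+4=11$. Since $c_5<0.2096$ and $\kappa(11)=\frac{26}{15}(\frac{11}{15})^{11/2}>0.3147$, we get $\gamma(G)<0.67$.

Let $d\leq4$. If $G$ is abelian, the Euclidean Faber--Krahn inequality gives
\[
\gamma(\R^2)=\frac4{j_0^2},\qquad\gamma(\R^3)=\frac9{2\pi^2}<0.46,\qquad\gamma(\R^4)=\frac{64}{j_1^4}<0.3 .
\]
Otherwise the layers have dimensions $(2,1)$, $(3,1)$ or $(2,1,1)$. In the first two cases, an orthogonal change of the basis $Y_k$ and a rescaling of $t$ identify $G$ and its sub-Laplacian with those of $\He_1$ or $\He_1\times\R$. So $\gamma(G)<0.62$ by Theorem \ref{thm:H1}. The last case is the Engel group, with $Q=7$. Here $c_4<0.2722$ and $\kappa(7)=\frac{18}{11}(\frac7{11})^{7/2}>0.3363$, so $\gamma(G)<0.8094$ for every choice of the basis $Y_1,Y_2$.
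\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pleijel}]
On a manifold, apply Proposition \ref{pro:FH} and Theorem \ref{thm:all}. The tangent groups are Engel groups exactly when the growth vector is $(2,3,4)$, and in that case $\sup_x\gamma(G_x)\leq0.8094$.

For an open set $\Omega\subset G$ of finite measure we follow Pleijel's argument (cf. \cite{FH}). The Dirichlet heat kernel satisfies $h_s^\Omega(x,x)\leq h_s(0)$, so the spectrum is discrete. The quantity $s^{Q/2}h_s^\Omega(x,x)$ is the value at $(0,0)$, at time $1$, of the Dirichlet heat kernel of the dilate of $x^{-1}\Omega$ by $s^{-1/2}$. As $s\to0$, these sets contain balls which exhaust $G$, so the quantity tends to $h_1(0)$. Dominated convergence and Karamata's Tauberian theorem give
\begin{equation}\label{eq:weyl}
k\sim\W(G)\,|\Omega|\,\lambda_k^{Q/2}\qquad(k\to\infty).
\end{equation}

Let $u$ be a real eigenfunction with eigenvalue $\lambda_k$. It is smooth in $\Omega$ by hypoellipticity. Let $\omega$ be a nodal domain, say with $u>0$ on $\omega$, and choose real $u_j\in C_c^\infty(\Omega)$ converging to $u$ in the form norm. The functions $\mathbf 1_\omega(\min(u,u_j)-1/j)_+$ are Lipschitz with compact support in $\omega$. They have bounded energy and converge to $\mathbf 1_\omega u$ in $L^2$. Hence $\mathbf 1_\omega u$ lies in the form domain of $\omega$. Testing the eigenvalue equation against it gives $\lambda_1(\omega)\leq\lambda_k$. By \eqref{eq:gamma},
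\[
1\leq\gamma(G)\,\W(G)\,\lambda_k^{Q/2}|\omega| .
\]
Summing over the nodal domains and using \eqref{eq:weyl}, we get $\limsup\nu_k/k\leq\gamma(G)$. Now apply Theorem \ref{thm:all}.
\end{proof}

\begin{rem}\label{rem:grushin}
No constant less than $1$ works for all systems satisfying H\"ormander's condition. Let $\alpha\geq2$ be even and $\sigma=(\alpha+1)/2$, and consider on $(\R/2\pi\mathbb Z)^2$ the Grushin operator
\[
-\partial_x^2-\big(2\sin\tfrac x2\big)^{2\alpha}\partial_y^2 .
\]
The mode $e^{ily}$ with $l=0$ contributes $O(\sqrt\lambda)$ eigenvalues below $\lambda$. For $l\neq0$, the substitution $\xi=|l|^{1/(2\sigma)}x$ shows that the eigenvalues are $|l|^{1/\sigma}E_m(l)$, $m\geq0$. Here $E_m(l)$ are the periodic eigenvalues of $-\partial_\xi^2+V_l$ on $|\xi|\leq\pi|l|^{1/(2\sigma)}$, where
\[
(4\xi^2/\pi^2-1)_+\leq V_l(\xi)\leq\xi^{2\alpha},
\]
and $V_l\to\xi^{2\alpha}$ locally uniformly as $|l|\to\infty$. By the min-max principle, $E_m(l)$ tends to the $m$-th eigenvalue $E_m$ of $-\partial_\xi^2+\xi^{2\alpha}$ on $\R$. Neumann bracketing gives $E_m(l)\geq c(m+1)$ with an absolute constant $c>0$. So, by dominated convergence, the counting function is asymptotic to $2\lambda^\sigma\sum_mE_m^{-\sigma}$.

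The ground state of the mode $l>0$, multiplied by $\cos ly$, has $2l$ nodal domains. Therefore
\[
\limsup_{k\to\infty}\frac{\nu_k}k\geq\Big(\sum_{m=0}^\infty(E_0/E_m)^\sigma\Big)^{-1}.
\]
As $\alpha\to\infty$, $E_m$ tends to the Dirichlet eigenvalue $\pi^2(m+1)^2/4$ of $(-1,1)$. Since $E_m\geq c(m+1)$, the right side tends to $1$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{B} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975), 159--182.
\bibitem{BM} P. B\'erard and D. Meyer, In\'egalit\'es isop\'erim\'etriques et applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 513--541.
\bibitem{CMW} D.-C. Chang, I. Markina and W. Wang, The Laguerre calculus on the nilpotent Lie groups of step two, \emph{J. Math. Anal. Appl.} 475 (2019), 1855--1882.
\bibitem{Ch} M. Christ, $L^p$ bounds for spectral multipliers on nilpotent groups, \emph{Trans. Amer. Math. Soc.} 328 (1991), 73--81.
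\bibitem{Cy} J. Cygan, Heat kernels for class 2 nilpotent groups, \emph{Studia Math.} 64 (1979), 227--238.
\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, Interpolation inequalities and spectral estimates for magnetic operators, \emph{Ann. Henri Poincar\'e} 19 (2018), 1439--1463.
\bibitem{EL} S. Eswarathasan and C. Letrouit, Nodal sets of eigenfunctions of sub-Laplacians, \emph{Int. Math. Res. Not.} (2023).
\bibitem{FH} R. L. Frank and B. Helffer, On Courant and Pleijel theorems for sub-Riemannian Laplacians, \emph{J. \'Ec. polytech. Math.} 12 (2025), 1083--1160.
\bibitem{GRR} A. Garsia, E. Rodemich and H. Rumsey, On some extremal positive definite functions, \emph{J. Math. Mech.} 18 (1969), 805--834.
\bibitem{KCW} Q. Kang, D.-C. Chang and W. Wang, Spectral projection operators of the sub-Laplacian and Laguerre calculus on non-degenerate nilpotent Lie groups of step two, arXiv preprint, 2024.
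\bibitem{KR} A. Klein and B. Russo, Sharp inequalities for Weyl operators and Heisenberg groups, \emph{Math. Ann.} 235 (1978), 175--194.
\bibitem{LM} G. P. Leonardi and S. Masnou, On the isoperimetric problem in the Heisenberg group $\mathbb H^n$, \emph{Ann. Mat. Pura Appl.} 184 (2005), 533--553.
\bibitem{LY} P. Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983), 309--318.
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{LT} M. Loss and B. Thaller, Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions, \emph{Comm. Math. Phys.} 186 (1997), 95--107.
\bibitem{P} \AA. Pleijel, Remarks on Courant's nodal line theorem, \emph{Comm. Pure Appl. Math.} 9 (1956), 543--550.
\bibitem{Q} Y. Qiu, A note on the Pleijel theorem for H-type groups, arXiv preprint, 2025.
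\bibitem{SW} E. M. Stein and G. Weiss, An extension of a theorem of Marcinkiewicz and some of its applications, \emph{J. Math. Mech.} 8 (1959), 263--284.
\bibitem{S} R. S. Strichartz, $L^p$ harmonic analysis and Radon transforms on the Heisenberg group, \emph{J. Funct. Anal.} 96 (1991), 350--406.
\end{thebibliography}
\end{document}
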